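\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Indecomposable decompositions of direct powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, relative to a supercompact cardinal, ZFC does not decide whether a module whose direct powers are all direct sums of indecomposable modules must be $\Sigma$-pure-injective. The main result is a consistent counterexample: a module which is not pure-injective, although each of its nonzero direct powers is a direct sum of just two indecomposable modules. The construction uses a strongly compact cardinal, GCH, partial squares, and the absence of larger inaccessible cardinals.
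\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

It has been known since the work of Chase \cite{Chase} that good direct sum decompositions of direct products force chain conditions. For the powers of a single module $M$, the relevant condition is $\Sigma$-pure-injectivity, that is, the descending chain condition on pp-definable subgroups. By theorems of Gruson and Jensen \cite{GJ} and of Zimmermann-Huisgen \cite{ZH} (see \cite[Theorem 10]{HZ}), it is equivalent to each of the following:
\begin{enumerate}
\item[(a)] there is a cardinal $\lambda$ such that every power $M^I$ is a direct sum of modules of cardinality at most $\lambda$;
\item[(b)] every power $M^I$ is a direct sum of modules with local endomorphism rings.
\end{enumerate}
Zimmermann-Huisgen deduced that a ring is pure semisimple as soon as all its modules are direct sums of indecomposables. For a single module, her 1979 theorem leaves the following question, which we call Zimmermann-Huisgen's problem.

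\begin{quote}
\emph{If every direct power of $M$ is a direct sum of indecomposable modules, is $M$ necessarily $\Sigma$-pure-injective?}
\end{quote}

The answer is positive for pure-injective $M$, because indecomposable pure-injective modules have local endomorphism rings. As far as we know, the general case has remained open. Recent versions of the theorem for other categories retain a hypothesis of locality or pure-injectivity \cite{BT,BR}.

\smallskip

Our main result (Theorem~\ref{thm:main}) gives a negative answer under Hypothesis~\ref{hyp}, which is consistent relative to a supercompact cardinal. We construct a module $M$ over a path algebra such that $M$ is not pure-injective and $M^I$ is a direct sum of \emph{two} indecomposable modules for every nonempty set $I$. A short reflection argument gives a model where the answer is positive. The problem is therefore independent of ZFC, provided that a supercompact cardinal is consistent (Theorem~\ref{thm:independence}).

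\smallskip

The task is to find an indecomposable summand of cardinality $2^\mu$ in $M^\mu$ for every large cardinal $\mu$, with the ring and $M$ fixed. A strongly compact cardinal supplies many summands of products, namely those closed under limits along sufficiently complete ultrafilters. We glue such modules over an affine line. This lets us require that an idempotent have equal ranks on prescribed vector spaces, and it reduces the task to finding diagrams in which no nontrivial idempotent meets the requirements (Section~\ref{sec:diagrams}). Such diagrams exist for all $\mu$ (Theorem~\ref{thm:tight}). In each case an unwanted idempotent of rank $\rho$ on a direct sum turns out to have rank greater than $\rho$ on a product.

\smallskip

The closest earlier work is that of \v{S}aroch \cite{Saroch}. He showed that large cardinals affect another characterization of $\Sigma$-pure-injectivity, the condition $\mathrm{Add}(M)\subseteq\mathrm{Prod}(M)$ of Breaz \cite{Breaz}. Our use of a compact cardinal to split embeddings into products is of the same kind. Counting arguments with products go back to Hunter \cite{Hunter}, and were applied to the pure-injectivity of cotilting objects in \cite{Bazzoni,CS}. We also use the \L o\'s--Eda theorem, Kupka's proof \cite{Kupka} of Rosenthal's disjointification lemma, a diagonalization in the manner of Shelah's Black Box (see \cite{EM}), and the standard construction of good scales from squares (see \cite{CFM}). The model of set theory comes from Apter and Cummings \cite{AC}.

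\section{Compact spaces and linked diagrams}\label{sec:diagrams}

This section introduces the diagrams from which our modules will be assembled. In Sections \ref{sec:diagrams}--\ref{sec:modules} and in the appendix, we fix a cardinal $\kappa$ satisfying the following hypothesis.

\begin{hyp}\label{hyp}\leavevmode
\begin{enumerate}
\item[(H1)] $\kappa$ is strongly compact. Thus $\kappa$ is inaccessible, and every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter.
\item[(H2)] GCH holds.
\item[(H3)] There is no inaccessible cardinal greater than $\kappa$.
\item[(H4)] Every cardinal $\lambda>\kappa$ of cofinality $\omega$ has a \emph{partial square}. This is a family of clubs $C_\gamma\subseteq\gamma$ of order type less than $\lambda$, indexed by the ordinals $\gamma<\lambda^+$ with $\cf\gamma\ge\kappa$, such that $C_\gamma\cap\beta=C_{\gamma'}\cap\beta$ whenever $\beta<\gamma,\gamma'$ is a limit point of both clubs.
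\end{enumerate}
\end{hyp}

A set is \emph{small} if its cardinality is less than $\kappa$. A cardinal $\nu$ is \emph{good} if $\cf\nu\ge\kappa$; then $\nu^{<\kappa}=\nu$ by GCH. A \emph{space} is a vector space over $k=\mathbb F_2$, so the dimension of an infinite space equals its cardinality. The \emph{rank} of a linear map is the dimension of its image. The phrase ``almost all $n$'' means all but finitely many $n<\omega$.

Let $U$ be a $\kappa$-complete ultrafilter on a set $E$. A family $(a_e)_{e\in E}$ in a small set is constant on a member of $U$, and we denote this value by $\lim_U a_e$. Limits in products of small sets are taken coordinatewise.

\begin{deff}
A \emph{compact space} is a subspace $V$ of a specified product $\prod_{j\in J}L_j$ of small spaces which is closed under limits along all $\kappa$-complete ultrafilters. The elements of $J$ are the \emph{coordinates} of $V$. A linear map between compact spaces is \emph{continuous} if each coordinate of its value depends only on a small set of coordinates of its argument.
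\end{deff}

Continuous maps commute with limits, so their images are compact. Products of compact spaces are compact. So are direct sums, viewed inside products, since the number of nonzero components of $a_e$ is constant on a member of $U$. The same argument applied to degrees shows that $V[t]\subseteq\prod_jL_j[t]$ is compact. Multiplication by $t$ and the evaluations $V[t]\to V$ at $0$ and $1$ are continuous. We need one further source of compact spaces.

\begin{lem}\label{lem:ladders}
Let $V\subseteq k^J$ be compact, and let $(W_m)$ be a family of compact subspaces of $V^\omega$. Suppose that for $m\ne m'$, $y\in W_m$ and $y'\in W_{m'}$, the supports of $y_n$ and $y'_n$ are disjoint for almost all $n$. Then $W=V^{(\omega)}+\sum_mW_m$ is compact.
\end{lem}

\begin{proof}
Each element of $W$ is a finite sum. In a limit, the number of summands is constant on a member of the ultrafilter. Since $V^{(\omega)}$ is compact, it suffices to consider $y=\lim_U y^e$ with $y^e\in W_{m(e)}$. If $y\notin V^{(\omega)}$, choose $j_n\in\supp y_n$ for infinitely many $n$. For all $e$ in some member of $U$, we have $j_n\in\supp y^e_n$ for all these $n$ simultaneously. On that member $m(e)$ has a constant value $m$, and hence $y\in W_m$.
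\end{proof}

\begin{deff}
Consider a quiver with at most $\kappa$ vertices, each the target of fewer than $\kappa$ arrows. A \emph{diagram} is a representation of such a quiver by compact spaces and continuous maps. It has \emph{weight at most $\mu$} if, for each connected component, there is a good $\nu\le\mu$ bounding the total number of coordinates in that component.

A \emph{linked diagram} is a diagram with an equivalence relation on its vertices, such that equivalent (\emph{linked}) vertices carry spaces of equal dimension. Let $\eps$ be an idempotent endomorphism of the representation, not necessarily continuous. It is \emph{balanced} if each of $\eps$ and $1-\eps$ has equal ranks at linked vertices. A nonzero linked diagram is \emph{tight} if its only balanced idempotents are $0$ and $1$.
\end{deff}

Links play no role in the definition of connected components. If $\mu$ is good, a diagram has weight at most $\mu$ precisely when each of its spaces has at most $\mu$ coordinates.

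We will often enlarge a tight diagram by new vertices, arrows and links. To prove the result tight, it suffices to show that a balanced idempotent vanishing on the old diagram is zero. The simplest instance is immediate.

\begin{lem}\label{lem:attach}
Let $V$ be an infinite space at a vertex of a tight diagram, and let $X$ be compact with $|X|\le|V|$. Add the vertices $V\oplus X$ and $X$ and the projection $V\oplus X\to X$, and link $V\oplus X$ with $V$. The resulting diagram is tight. \qed
\end{lem}

We call this \emph{attaching $X$ at $V$}. We will also use the following fact repeatedly: if $P$ is a $k[t]$-module with $\bigcap_nt^nP=0$, then an idempotent endomorphism of $P$ which induces zero on $P/tP$ is zero.

\section{Counting in direct products}\label{sec:counting}

The aim here is to pass from a tight diagram containing a space of dimension $\mu$ to one containing $k^\mu$, without increasing the weight.

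Call a linear map $k^I\to k^J$ \emph{tame} if it is the reduction modulo $t$ of a $k[t]$-linear map $k[t]^I\to k[t]^J$. Compositions of tame maps are tame, as are maps given by row-finite matrices. The ring $k[t]$ is countable and slender. By the \L o\'s--Eda theorem \cite[Chapter III]{EM}, every homomorphism $k[t]^I\to k[t]$ is therefore a finite linear combination of limits along countably complete ultrafilters on $I$, possibly principal. So each coordinate of a tame map is a finite sum of such limits.

\begin{lem}\label{lem:count}
If $h\colon k^I\to k^J$ is tame and $h(k^{(I)})$ has infinite dimension $\rho$, then $h$ has rank greater than $\rho$.
\end{lem}

\begin{proof}
Write $e_i$ for the unit vectors. After shrinking $I$, we may assume that $|I|=\rho$ and that all $h(e_i)$ are nonzero. The sets $S_j=\{i\mid h(e_i)(j)\ne0\}$ are finite and cover $I$. Choose recursively, for $\xi<\rho$, an element $i_\xi\notin\bigcup_{\eta<\xi}S_{j_\eta}$ and an index $j_\xi$ with $i_\xi\in S_{j_\xi}$. Keeping only these coordinates, we may assume that $I=J=\rho$, that $h(e_\xi)(\xi)=1$, and that $h(e_\xi)(\eta)=0$ for $\eta<\xi$.

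Let $\mathcal U_\xi$ be the finite set of nonprincipal ultrafilters occurring in the coordinate $\xi$ of $h$. It suffices to find $A\subseteq\rho$ of cardinality $\rho$ such that
\begin{equation}\label{eq:free}
A\setminus\xi\notin U\qquad\text{for all }\xi\in A\text{ and }U\in\mathcal U_\xi.
\end{equation}
Indeed, if $0\ne a\in k^A$ and $\xi=\min\supp a$, then $h(a)(\xi)=1$. Thus $h$ is injective on $k^A$.

Put $n_A(\xi)=|\{U\in\mathcal U_\xi\mid A\in U\}|$, and call $A$ \emph{free} if $n_A$ vanishes on $A$. We claim that a subset of $\rho$ whose cardinality $\tau$ has uncountable cofinality contains a free set of cardinality $\tau$. It has subsets $A$ of cardinality $\tau$ on which $n_A$ is bounded. Choose one for which the maximum $n$ is least, and partition it into sets $A_\zeta$, $\zeta<\tau$, of cardinality $\tau$. By minimality, there are $\xi_\zeta\in A_\zeta$ with $n_{A_\zeta}(\xi_\zeta)=n$. Every $U\in\mathcal U_{\xi_\zeta}$ containing $A$ then contains $A_\zeta$. The set $\{\xi_\zeta\mid\zeta<\tau\}$ meets each $A_\zeta$ in one point, so it is free.

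This settles the case $\cf\rho>\omega$. If $\rho=\omega$, all $\mathcal U_\xi$ are empty. Otherwise, let $\rho_0<\rho_1<\cdots$ be uncountable regular cardinals with supremum $\rho$. Choose successively free sets $A_m\subseteq[\rho_m,\rho_{m+1})$ of cardinality $\rho_{m+1}$. Fewer than $\rho_{m+1}$ ultrafilters belong to the sets $\mathcal U_\xi$ with $\xi<\rho_m$. By splitting $A_m$ into $\rho_{m+1}$ pieces of full size and keeping one, we can ensure that $A_m$ lies in none of these ultrafilters. By countable completeness, $A=\bigcup_mA_m$ satisfies \eqref{eq:free}.
\end{proof}

\begin{prop}\label{prop:tree}
Let $\mu$ be good. Every tight diagram of weight at most $\mu$ with a vertex of dimension $\mu$ can be enlarged to a tight diagram of weight at most $\mu$ with a vertex $k^\mu$.
\end{prop}

\begin{proof}
Let $T=2^{<\mu}$ and $S=2^{\le\mu}$ be the trees of binary sequences, and write $\ell(\sigma)$ for the length of $\sigma$. By GCH, $|T|=\mu$. Put $Q=k^T$. For $\sigma\in S$, let $x_\sigma\in Q$ be the characteristic function of
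\[ [\sigma]=\{\sigma|\alpha\mid\alpha<\ell(\sigma)\}. \]
The sets $[\sigma]$ are exactly the downward closed chains in $T$, so the set of all $x_\sigma$ is closed under limits. Its span $F$ is therefore compact. Both $F$ and $Q$ have dimension $2^\mu$.

For $\sigma\in T$ with $\cf\ell(\sigma)=\omega$, let $W_\sigma$ consist of those $y\in Q^\omega$ such that all $y_n$ are supported in $[\sigma]$ and, for each $\alpha<\ell(\sigma)$, almost all $y_n$ vanish on $[\sigma|\alpha]$. This space is compact. If $y\in W_\sigma$ and $\tau_n\in\supp y_n$ for infinitely many $n$, then $\sigma$ is the union of these $\tau_n$. Hence Lemma~\ref{lem:ladders} shows that
\[ W=Q^{(\omega)}+\sum_\sigma W_\sigma \]
is compact. The continuous map
\[ W\longrightarrow\bigl(k^\omega/k^{(\omega)}\bigr)^{T^\omega},\qquad
y\longmapsto\bigl((y_n(\tau_n))_n+k^{(\omega)}\bigr)_{(\tau_n)\in T^\omega} \]
has kernel $Q^{(\omega)}$. Its image $X$ is compact and has $\mu^\omega=\mu$ coordinates. Moreover $|X|\le\mu$, since each $W_\sigma$ has cardinality at most $2^{<\mu}=\mu$.

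Attach $X$ at the given vertex of dimension $\mu$. Then add the vertices $Q$, $F$, $W$, $Q\oplus Q$ and $k[t]^T$, with the following arrows:
\begin{itemize}
\item the map $W\to X$ and the maps $W\to Q$, $y\mapsto y_n$, for $n<\omega$;
\item the inclusion $F\to Q$ and both inclusions $Q\to Q\oplus Q$;
\item multiplication by $t$ on $k[t]^T$ and the reduction $k[t]^T\to Q$.
\end{itemize}
Link $F$, $Q$ and $Q\oplus Q$. The weight is still at most $\mu$.

Let $\eps$ be a balanced idempotent vanishing on the old diagram, and thus on $X$. If $\eps$ vanishes on $Q$, then $\eps=0$. Suppose that it has rank $\rho\ne0$ on $Q$. The links show that $\rho$ is infinite and that $\dim\eps F=\rho$. The arrows show that $\eps$ is tame on $Q$, and that
\begin{equation}\label{eq:finite}
\text{for each }y\in W,\text{ we have }\eps y_n=0\text{ for almost all }n.
\end{equation}

Let $\sigma\in S$ have limit length. Then $\eps x_{\sigma|\alpha}$ is constant for all sufficiently large $\alpha<\ell(\sigma)$. Otherwise we could find $\alpha_0<\alpha_1<\cdots$ such that $\eps$ kills none of the vectors $y_n=x_{\sigma|\alpha_{n+1}}-x_{\sigma|\alpha_n}$. As $\beta=\sup_n\alpha_n<\mu$, we would have $y\in W_{\sigma|\beta}$, contrary to \eqref{eq:finite}. Thus for every nonempty $\sigma\in S$, of limit or successor length, we can define
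\[ d_\sigma=\eps(x_\sigma-x_{\sigma|\alpha})\qquad\text{for all sufficiently large }\alpha<\ell(\sigma). \]
By induction on length, each $\eps x_\sigma$ is a finite sum of these vectors. Hence they span $\eps F$.

An ultrafilter on $T$ contains all the tails $[\sigma]\setminus[\sigma|\alpha]$, $\alpha<\ell(\sigma)$, for at most two nonempty $\sigma$. Indeed, two distinct nonempty sequences have disjoint tails unless they are the immediate successors of one node. Since $\eps$ is tame, each $\tau\in T$ thus lies in the support of only finitely many $d_\sigma$. So the $d_\sigma$ are the columns of a row-finite matrix, which defines a tame map $g\colon k^{S\setminus\{\emptyset\}}\to Q$. The tame map $\eps g$ sends the unit vectors to the $d_\sigma$. By Lemma~\ref{lem:count}, its rank exceeds $\rho$. This is impossible, as its image lies in $\eps Q$.
\end{proof}

\section{Tight diagrams at singular cardinals}\label{sec:singular}

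Proposition~\ref{prop:tree} handles successor cardinals, and disjoint unions will handle limits of small cofinality. At limits of large cofinality a disjoint union would have too many vertices, so we give a direct construction.

Fix a singular cardinal $\mu$ with $\theta=\cf\mu\ge\kappa$. Choose a continuous, strictly increasing sequence of cardinals $(\mu_i)_{i\le\theta}$ with $\mu_0=0$, $\mu_1>\theta$ and $\mu_\theta=\mu$. Put
\[ J=\{(j,l,\alpha)\mid j<l<\theta,\ \alpha<\mu_{j+1}\},\qquad B=k^{(J)}. \]
We identify points of $J$ with basis vectors of $B$. The \emph{height} of a point is $\hgt(j,l,\alpha)=j$. Let $I_j$ be the set of points of height $j$, and let $J_l$ be the set of points with second entry $l$. These are two partitions of $J$ into sets of cardinality less than $\mu$.

For $i\le\theta$, let $B_i$ be spanned by the points of height less than $i$, and let $\pi_i$ be the coordinate projection onto $B_i$. Then $\dim B_i\le\mu_i$, with equality for limit $i$. Moreover,
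\begin{equation}\label{eq:transpose}
\dim\bigl(B_i\cap k^{(J_l)}\bigr)=\mu_i\qquad\text{for limit }i\le l<\theta.
\end{equation}
For an endomorphism $f$ of $B$, we write $f_i$ for the endomorphism $\pi_if|_{B_i}$ of $B_i$. The rank of $f_i$ is nondecreasing in $i$.

Let $\Lambda=\{i<\theta\mid\cf i=\omega\}$. A sequence in $B$ \emph{tends to} $i\in\Lambda$ if its terms lie in $B_i$ and, for each $j<i$, almost all of them are killed by $\pi_j$. If two sequences tend to different ordinals, only finitely many points occur in the supports of both. We say that $f$ \emph{preserves} a space of sequences if it does so when applied termwise.

\begin{lem}\label{lem:blackbox}
There is a compact space $W_1\subseteq B^\omega$ such that every endomorphism $f$ of $B$ preserving $W_1$ has the following properties.
\begin{enumerate}
\item The image and the kernel of $f$ do not both have dimension $\mu$.
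\item If $\delta<\theta$ is a limit ordinal and $\rk f_\delta=\mu_\delta$, then $f$ has rank $\mu_\delta$ on $k^{(J_\delta)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $i\in\Lambda$ and an increasing sequence $(j_n)$ with supremum $i$. Let $\mathcal G_i$ be the set of endomorphisms of $B_i$ whose image and kernel both have dimension $\mu_i$. By GCH, $|\mathcal G_i|\le\mu_i^+$.

Given $g\in\mathcal G_i$, choose vectors $a_p,b_p\in B_i$ for $p=(n,\alpha)\in\omega\times\mu_i$ such that:
\begin{itemize}
\item $ga_p\ne0$ and $0\ne b_p\in\ker g$;
\item $\supp b_p$ is disjoint from $\supp a_p\cup\supp ga_p$;
\item the sets $C_p=\supp a_p\cup\supp ga_p\cup\supp b_p$ are pairwise disjoint, and the points of $C_{(n,\alpha)}$ have height at least $j_n$.
\end{itemize}
This can be done by a recursion of length $\mu_i$. At each step we must avoid a set $D$ of fewer than $\mu_i$ points. The vectors $a$ for which both $a$ and $ga$ vanish on $D$ form a subspace of codimension less than $\mu_i$, which is therefore not contained in $\ker g$. This gives $a_p$, and $b_p$ exists because $\dim\ker g=\mu_i$.

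Next choose $p_n\in\{n\}\times\mu_i$ for each $n$, and put
\[ y^g=(a_{p_n}+b_{p_n})_n,\qquad C^g=\bigcup_nC_{p_n}. \]
We make these choices recursively along an enumeration of $\mathcal G_i$ of type at most $\mu_i^+$, so that the sets $C^g$ have pairwise finite intersections. Lemma~\ref{lem:branches} offers more than $\mu_i$ candidates for $(p_n)$, and each of the at most $\mu_i$ earlier sets excludes at most $2^{\aleph_0}$ of them.

Let $W_1$ be spanned by $B^{(\omega)}$ and all the $y^g$, for $i\in\Lambda$ and $g\in\mathcal G_i$. Each such $y^g$ tends to $i$, and sets $C^g$ belonging to different $i$ also have finite intersection. Hence $W_1$ is compact by Lemma~\ref{lem:ladders}.

Let $f$ preserve $W_1$, and suppose that $g=f_i$ belongs to $\mathcal G_i$. Up to finitely many terms, $f(y^g)$ is a finite linear combination of the chosen sequences. Let $c$ be the coefficient of $y^g$. Restricting the $n$th term to $C_{p_n}$, for large $n$, gives
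\[ ga_{p_n}=c(a_{p_n}+b_{p_n}). \]
This contradicts the first condition above if $c=0$, and the second if $c=1$. Thus $f_i\notin\mathcal G_i$, and consequently
\begin{equation}\label{eq:kernel}
i\in\Lambda\text{ and }\rk f_i=\mu_i\quad\Longrightarrow\quad\dim(B_i\cap\ker f)<\mu_i.
\end{equation}

Now let $\delta\le\theta$ be a limit ordinal with $\rk f_\delta=\mu_\delta$. We claim that the ordinals $i\le\delta$ satisfying the premise of \eqref{eq:kernel} have supremum $\delta$. If $\cf\delta=\omega$, take $i=\delta$. Otherwise, note that each vector in the image of $f_\delta$ lies in the image of some $f_i$ with $i<\delta$. Since $|\delta|<\mu_\delta$, it follows that $\sup_{i<\delta}\rk f_i=\mu_\delta$. Starting anywhere below $\delta$, choose $i_0<i_1<\cdots<\delta$ with $\rk f_{i_{n+1}}\ge\mu_{i_n}$. Then $i=\sup_ni_n$ satisfies the premise.

The claim, \eqref{eq:transpose} and \eqref{eq:kernel} give (2). If (1) failed, we could take $\delta=\theta$ and also require $\dim(B_{i_{n+1}}\cap\ker f)\ge\mu_{i_n}$. This would contradict \eqref{eq:kernel}.
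\end{proof}

A second space of sequences deals with idempotents of rank less than $\mu$.

\begin{constr}\label{constr:ladders}
A \emph{ladder} at $i\in\Lambda$ is a sequence of points whose heights increase strictly with supremum $i$. Choose a maximal family $\mathcal Z_i$ of ladders at $i$ any two of which have only finitely many common points. Then $|\mathcal Z_i|\le\mu_i^+$.

Choose $0<j_0<j_1<\cdots$ with supremum $i$, and apply Lemma~\ref{lem:scale} with $\lambda=\mu_i$ and $\lambda_n=\mu_{j_n}^+$. Each function $g$ in the resulting family gives a ladder $((j_n,i,g(n)))_n$ contained in $J_i$. Assign distinct ladders $u^z$ of this form to the members $z$ of $\mathcal Z_i$. They have the following property.
\begin{enumerate}
\item[(K)] If $\kappa\le\tau<\mu_i$ and $D\subseteq J$ has cardinality at most $\tau$, then at most $\tau$ of the ladders $u^z$, $z\in\mathcal Z_i$, have almost all their terms in $D$.
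\end{enumerate}
Let $W_2\subseteq(B\oplus B)^\omega$ be spanned by $(B\oplus B)^{(\omega)}$ and the sequences $(z_n,u^z_n)_n$, for $z\in\mathcal Z=\bigcup_i\mathcal Z_i$. It is compact by Lemma~\ref{lem:ladders}.
\end{constr}

\begin{lem}\label{lem:block}
Let $f$ be an idempotent endomorphism of $B$ preserving $W_1$ and $W_2$, and suppose that its rank $w$ satisfies $\kappa\le w<\mu$. Then $f$ has rank $w$ on one of the spaces $k^{(I_j)}$ or $k^{(J_j)}$, $j<\theta$.
\end{lem}

\begin{proof}
Suppose not. Let $\delta_0<\theta$ be the largest ordinal which is zero or a limit and satisfies $\mu_{\delta_0}\le w$. Put $\pi=\pi_{\delta_0}$ and $\pi'=1-\pi$. Then $\rk\pi f\pi<w$. This is clear if $\mu_{\delta_0}<w$, and follows from Lemma~\ref{lem:blackbox}(2) otherwise. Since
\[ \pi f\pi'=(\pi f\pi)f\pi'+\pi f(\pi'f\pi'), \]
and similarly for $\pi'f\pi$, the map $h=\pi'f\pi'$ must have rank $w$. It has rank less than $w$ on each $k^{(I_j)}$.

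The projection $\pi'$ kills the generators of $W_2$ coming from $\mathcal Z_i$ with $i\le\delta_0$, and changes the other generators in finitely many terms only. So for each $z\in\mathcal Z$ there is a finite set $H(z)\subseteq\bigcup_{i>\delta_0}\mathcal Z_i$ such that
\begin{equation}\label{eq:H}
h(z_n)=\sum_{z'\in H(z)}z'_n,\qquad h(u^z_n)=\sum_{z'\in H(z)}u^{z'}_n
\end{equation}
for almost all $n$. For large $n$, the terms in each sum are distinct points. Note also that $\mu_i>w$ whenever $\delta_0<i\in\Lambda$.

Put $\rho_i=\dim h(B_i)$, and let $\delta\le\theta$ be least with $\rho_\delta=w$. It is a limit ordinal, because $h$ has rank less than $w$ on each $k^{(I_j)}$.

\smallskip
\emph{Case 1: $w$ is singular.} The union of a chain of sets of cardinality at most $\tau$, for infinite $\tau$, has cardinality at most $\tau^+$. Hence $\sup_{i<\delta}\rho_i=w$. Choose $j_0<j_1<\cdots<\delta$ with $\kappa\le\rho_{j_0}<\rho_{j_1}<\cdots$, and put $i=\sup_nj_n\in\Lambda$. Then $\tau=\rho_i=\sup_n\rho_{j_n}$ has cofinality $\omega$, and $\kappa<\tau\le w$.

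Choose a set $A_n$ of $\rho_{j_{n+1}}$ points with heights in $[j_n,j_{n+1})$ whose images under $h$ are linearly independent modulo $h(B_{j_n})$. Then $h$ is injective on $A=\bigcup_nA_n$. Lemma~\ref{lem:branches} gives more than $\tau$ ladders in $\prod_nA_n$. By maximality, each shares infinitely many points with a member of $\mathcal Z_i$, and one member serves at most $2^{\aleph_0}$ of them. Thus more than $\tau$ members $z\in\mathcal Z_i$ have infinitely many points in $A$. Keep $\tau^+$ of them for which the set $\{n\mid z_n\in A\}$ is the same.

The sets $H(z)$ for these ladders are distinct. Otherwise \eqref{eq:H} and the injectivity of $h$ on $A$ would give two members of $\mathcal Z_i$ with infinitely many common points. So the union $H$ of these finite sets has cardinality $\tau^+$.

Let $D$ be the union of the supports of the vectors in $h(B_i)$; it has cardinality $\tau$. By \eqref{eq:H}, for each $z'\in H$ almost all terms of $u^{z'}$ lie in $D$. The set $D$ meets at most $\tau$ of the disjoint sets $J_{i'}$. Hence $|H\cap\mathcal Z_{i'}|=\tau^+$ for a single $i'>\delta_0$. Since $\tau\le w<\mu_{i'}$, this contradicts (K).

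\smallskip
\emph{Case 2: $w$ is regular.} Fix $j<\theta$ for a moment. The points $a$ for which $\supp h(a)$ meets $I_j$ have only finitely many heights. Otherwise they would contain a ladder, and hence infinitely many terms of some $z\in\mathcal Z$. This contradicts \eqref{eq:H}, as a ladder meets $I_j$ at most once.

Since $w$ is regular, $h$ is nonzero on $k^{(I_j)}$ for at least $w$ ordinals $j<\delta$. By the preceding paragraph, we can thin these out to obtain points $a_\xi$ and $b_\xi\in\supp h(a_\xi)$, for $\xi<w$, such that $\hgt a_\xi<\delta$ and both $\hgt a_\xi$ and $\hgt b_\xi$ increase strictly with $\xi$. (Apply the partition relation $w\to(w,\omega)^2$; a finite-to-one sequence of ordinals has no infinite nonincreasing subsequence.)

Let $\xi<w$ have cofinality $\omega$, and put
\[ i(\xi)=\sup_{\eta<\xi}\hgt a_\eta,\qquad i'(\xi)=\sup_{\eta<\xi}\hgt b_\eta. \]
Choose an increasing sequence $(\xi_n)$ with supremum $\xi$, and $z\in\mathcal Z_{i(\xi)}$ containing infinitely many $a_{\xi_n}$. By \eqref{eq:H}, some $z'\in H(z)$ contains infinitely many $b_{\xi_n}$, and therefore belongs to $\mathcal Z_{i'(\xi)}$. Let $c_\xi$ be a sufficiently late term of $u^z$. Then $\hgt c_\xi<i(\xi)$, and $\supp h(c_\xi)$ meets $J_{i'(\xi)}$ by \eqref{eq:H}.

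For each such $\xi$ there is $\eta<\xi$ with $\hgt c_\xi<\hgt a_\eta$. By Fodor's lemma, one $\eta$ works for $w$ values of $\xi$. Put $j=\hgt a_\eta<\delta$. The ordinals $i'(\xi)$ are distinct, so the supports of the vectors in $h(B_j)$ meet $w$ disjoint sets. Hence $\rho_j=w$, contrary to the choice of $\delta$.
\end{proof}

\begin{prop}\label{prop:singular}
If $\mu$ is singular and good, there is a tight diagram of weight at most $\mu$ with a vertex of dimension $\mu$.
\end{prop}

\begin{proof}
Start with $B$, $W_1$ and $W_2$, and the countably many maps $W_1\to B$ and $W_2\to B$ which select the entries of a sequence. Add
\[ Y=\bigoplus_{j<\theta}k^{I_j},\qquad \widetilde Y=\bigoplus_{j<\theta}k[t]^{I_j}, \]
with the inclusion $B\to Y$, the reduction $\widetilde Y\to Y$ and multiplication by $t$ on $\widetilde Y$. Add $Y'$ and $\widetilde Y'$ in the same way, using the sets $J_j$. Finally, for each infinite cardinal $\gamma<\kappa$, add $B^{(\gamma)}$ with its $\gamma$ inclusions of $B$. Link $B$, $Y$, $Y'$ and all $B^{(\gamma)}$. By GCH, these spaces all have dimension $\mu$. The weight is at most $\mu$.

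Let $\eps$ be balanced, and let $f$ be its component at $B$. Then $f$ preserves $W_1$ and $W_2$. By Lemma~\ref{lem:blackbox}(1), we may assume that $w=\rk f<\mu$, replacing $\eps$ by $1-\eps$ if necessary. Suppose that $w\ne0$. The links with $B^{(\gamma)}$ give $w=\gamma\cdot w$ for all infinite $\gamma<\kappa$, so $w\ge\kappa$. By Lemma~\ref{lem:block}, $f$ has rank $w$ on some $k^{(I_j)}$ or $k^{(J_j)}$. In the first case, the restriction $k^{I_j}\to Y\subseteq k^J$ of $\eps$ is tame, so it has rank greater than $w$ by Lemma~\ref{lem:count}. This violates the link between $B$ and $Y$. The second case violates the link with $Y'$.

Hence $f=0$. The links and the arrows now give $\eps=0$.
\end{proof}

We now let $\mu$ vary and combine the constructions.

\begin{thm}\label{thm:tight}
For every cardinal $\mu\ge\kappa$ there are a small set $\mathcal N$ of good cardinals with supremum $\mu$, and a tight diagram of weight at most $\mu$ which has a vertex $k^\nu$ for each $\nu\in\mathcal N$. If $\mu$ is good, we can take $\mathcal N=\{\mu\}$. If $\mu>\kappa$, we can take $\kappa\notin\mathcal N$.
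\end{thm}

\begin{proof}
We use induction on $\mu$. For $\mu=\kappa$, map $k^\kappa$ by its coordinate projections to $\kappa$ separate copies of $k$, and link all these copies.

If $\mu=\lambda^+$, take the diagram and the set $\mathcal N$ for $\lambda$, and add $\prod_{\nu\in\mathcal N}k^\nu$ with its projections. The result is tight and has weight at most $\mu$. The new vertex has dimension $2^\lambda=\mu$, so Proposition~\ref{prop:tree} applies.

A limit cardinal $\mu>\kappa$ is singular by (H2) and (H3). If it is good, use Propositions \ref{prop:singular} and~\ref{prop:tree}. Otherwise let $\mathcal N$ be a small cofinal set of successor cardinals between $\kappa$ and $\mu$. For each $\nu\in\mathcal N$, attach a copy of $k$ to the diagram for $\nu$. Take the disjoint union of these diagrams and link the attached copies of $k$. A balanced idempotent is $0$ or $1$ on each part, and the new links force the same value on all parts.
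\end{proof}

\section{From tight diagrams to modules}\label{sec:modules}

We now construct the counterexample. Let $R$ be the path algebra over $k$ of the quiver with three vertices $*,0,1$, a loop $s$ at $*$, arrows $*\to0$ and $*\to1$, and $\kappa$ loops at each of $0$ and $1$. It is a unital algebra of cardinality $\kappa$, and we identify its modules with representations.

Call a $k[s]$-module $P$ \emph{separated} if $\bigcap_ns^nP=\bigcap_n(1-s)^nP=0$.

\begin{deff}
Let $P$ be separated, and let $\mathbf x$ and $\mathbf y$ be $\kappa$-indexed families of linear operators on $P/sP$ and $P/(1-s)P$, respectively. We write $(P;\mathbf x,\mathbf y)$ for the $R$-module
\[ P/sP\longleftarrow P\longrightarrow P/(1-s)P, \]
in which the loops act by $\mathbf x$, $s$ and $\mathbf y$. Such modules are called \emph{admissible}.
\end{deff}

Admissible modules are closed under products. A homomorphism between them is a $k[s]$-linear map whose two reductions respect the operators. The following observation is our means of gluing.
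\begin{enumerate}
\item[(G)] If a $k[s]$-linear map $\varphi$ respects the operators $\mathbf x$, then $(1-s)\varphi$ is a homomorphism. If it respects the operators $\mathbf y$, then $s\varphi$ is a homomorphism.
\end{enumerate}

There are at most $2^\kappa=\kappa^+$ isomorphism types of small admissible modules. Let $M$ be the product containing $\kappa^+$ copies of each. For $\mu>\kappa$, every product of at most $\mu$ small admissible modules is a summand of $M^\mu$. The summands of $M^\mu$ are also closed under products of at most $\mu$ factors.

\begin{constr}\label{constr:module}
Let $A$ be a representation of a quiver with at most $\kappa$ vertices and arrows. Suppose that for each vertex $v$ we have a separated module $P_v$ with $P_v/sP_v=A_v$. The projections onto the factors and the arrow maps define operators on $\prod_vA_v$. Assign them distinct indices in $\kappa$, and fill the remaining places with zeros to obtain a family $\mathbf x$. Put
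\[ G(A)=\Bigl(\prod_vP_v;\ \mathbf x,\ 0\Bigr). \]
\end{constr}

\begin{lem}\label{lem:retract}
Let $\mu>\kappa$, and let $A$ be a diagram of weight at most $\mu$. Suppose that for each $v$, either $P_v=A_v[s]$, or $P_v=\prod_jK_j$ is a product of small separated modules and $A_v$ is the compact space $\prod_jK_j/sK_j$. Then $G(A)$ is a summand of $M^\mu$. The same holds for $(\prod_vP_v;0,0)$.
\end{lem}

\begin{proof}
Let $G$ be either module. It is a product indexed by the connected components of $A$. So we may assume that $A$ has at most $\nu$ coordinates, for a good $\nu\le\mu$. The three spaces constituting $G$ are compact, with the same set of coordinates as $A$, and all their structure maps are continuous.

For each arrow of $A$ and each coordinate at its target, fix a small set of coordinates at the source on which it depends. Let $\mathcal D$ be the collection of small sets of coordinates closed under this dependence. Each vertex is the target of fewer than $\kappa$ arrows, so every small set of coordinates lies in a member of $\mathcal D$. Thus $\mathcal D$ is $\kappa$-directed, and $|\mathcal D|\le\nu^{<\kappa}=\nu$.

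For $d\in\mathcal D$, projection to the coordinates in $d$ defines a quotient $R$-module $G_d$ of $G$. It replaces $A_v[s]$ by $(A_v|_d)[s]$, and $\prod_jK_j$ by $\prod_{j\in d}K_j$. Hence $G_d$ is admissible, and it is small because $\kappa$ is inaccessible.

By (H1), there is a $\kappa$-complete ultrafilter $U$ on $\mathcal D$ containing all the sets $\{d\mid d\supseteq d_0\}$. Given $(g_d)\in\prod_dG_d$, choose lifts $\tilde g_d\in G$ and form $\lim_U\tilde g_d\in G$. Each coordinate belongs to $U$-almost every $d$, so the result does not depend on the lifts. By continuity, this defines an $R$-linear map $\prod_dG_d\to G$. It is left inverse to the diagonal map.
\end{proof}

Fix $\mu>\kappa$, and write $M^\mu=(P;\mathbf x,\mathbf y)$. The next proposition is where the links acquire an algebraic meaning.

\begin{prop}\label{prop:fibre}
There are a separated module $P'$ and a family of operators $\mathbf x'$ on $E=(P\oplus P')/s(P\oplus P')$ such that:
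\begin{enumerate}
\item the only idempotent operators on $E$ commuting with $\mathbf x'$ are $0$ and $1$;
\item $(P\oplus P';\mathbf x',0)$ and $(P';0,0)$ are summands of $M^\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
Take the diagram and the set $\mathcal N$ from Theorem~\ref{thm:tight}, with $\kappa\notin\mathcal N$. Let $K$ be the $k[s]$-module underlying $M$. Then $P\cong\prod_{\nu\in\mathcal N}K^\nu$, and $K^\nu$ is a product of $\nu$ small separated modules. Thus $X_\nu=K^\nu/sK^\nu$ is a compact space with $\nu$ coordinates and cardinality at most $2^\nu$. Attach $X_\nu$ at $k^\nu$ for every $\nu\in\mathcal N$. We obtain a tight diagram $D$ of weight at most $\mu$.

Choose a representative of each class of linked vertices, and write $c(v)$ for the representative of $v$. Enlarge the representation $D$ to a representation $A$ as follows. For each old vertex $v$, add vertices $\tilde v$ and $v'$ with
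\[ A_{\tilde v}=D_v[t],\qquad A_{v'}=D_v. \]
Add multiplication by $t$ at $\tilde v$, evaluation at $0$ from $\tilde v$ to $v$, and evaluation at $1$ from $\tilde v$ to $v'$. For $v\ne c(v)$, also add an arbitrary linear isomorphism $\phi_v\colon A_{c(v)'}\to A_{v'}$. These isomorphisms need not be continuous.

Apply Construction~\ref{constr:module} with $P_u=K^\nu$ at the attached vertices $X_\nu$, and $P_u=A_u[s]$ at all other vertices $u$. Let $P'$ be the product of the latter modules. Then $G=G(A)$ has the form $(P\oplus P';\mathbf x',0)$, and $E=\prod_uA_u$.

(1) An idempotent $\eps$ commuting with $\mathbf x'$ acts separately on each factor $A_u$, and is an endomorphism of $A$. Its image at $\tilde v$ is a summand of a free $k[t]$-module, so it is free. The rank of this free module equals both the rank of $\eps$ at $v$ and its rank at $v'$. The maps $\phi_v$ now show that $\eps$ has equal ranks at linked vertices of $D$. The same applies to $1-\eps$. Since $D$ is tight, we may assume that $\eps$ vanishes on $D$. The equalities of ranks then give $\eps=0$.

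(2) Let $A^0$ be obtained from $A$ by deleting the vertices $v'$, and $A^1$ by deleting the old vertices $v$. No arrow leads from a deleted vertex to a retained one. Keeping the indexing of the operators, we thus get surjective homomorphisms $G\to G(A^0)$ and $G\to G(A^1)$.

The representation $A^0$ is a diagram of weight at most $\mu$. Via the maps $\phi_v$ and $\phi_v[t]$, the representation $A^1$ is isomorphic to the one in which each $D_v$ is replaced by $D_{c(v)}$ and each $\phi_v$ by the identity. The latter is also a diagram of weight at most $\mu$. Since $P_u=A_u[s]$ at all vertices of $A^1$, the isomorphism extends to the associated modules. By Lemma~\ref{lem:retract}, both $G(A^0)$ and $G(A^1)$ are summands of $M^\mu$.

Let $\psi$ act as $0$ at the old vertices, as $t$ at the vertices $\tilde v$, and as $1$ at the vertices $v'$. It defines an endomorphism of $G$. Now $1-\psi$ vanishes on the kernel of $G\to G(A^0)$, and $\psi$ vanishes on the kernel of $G\to G(A^1)$. So the identity of $G$ factors through $G(A^0)\oplus G(A^1)$, and $G$ is a summand of $M^\mu$.

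Finally, $(P';0,0)$ is a summand of $M^\mu$ by the last assertion of Lemma~\ref{lem:retract}, applied to a diagram without arrows.
\end{proof}

\begin{thm}\label{thm:main}
Assume Hypothesis~\ref{hyp}. Then there is a module $M$ over a ring of cardinality $\kappa$ such that $M$ is not pure-injective, and $M^I$ is a direct sum of two indecomposable modules for every nonempty set $I$.
\end{thm}

\begin{proof}
Take $R$ and $M$ as above. The summand $(k[s];0,0)$ of $M$ has endomorphism ring $k[s]$. It is indecomposable and its endomorphism ring is not local, so it is not pure-injective. Hence neither is $M$.

We have $M^I\cong M^\mu$ for $\mu=|I|+\kappa^+$. In the notation of Proposition~\ref{prop:fibre}, put
\[ N_0=(P\oplus P';\ \mathbf x',\ \mathbf y\oplus0). \]
An idempotent endomorphism of $N_0$ reduces to $0$ or $1$ modulo $s$. Since $P\oplus P'$ is separated, $N_0$ is indecomposable.

By (G), multiplication by $(1-s)^2$ on $N_0$ factors through $(P\oplus P';\mathbf x',0)$, and multiplication by $s^2$ factors through $(P;0,\mathbf y)\oplus(P';0,0)$. All three modules are summands of $M^\mu$: two by Proposition~\ref{prop:fibre}, and $(P;0,\mathbf y)$ because it is a product of $\mu$ small admissible modules. In characteristic two, $s^2+(1-s)^2=1$. Hence $N_0$ is a summand of $M^\mu$.

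The inclusion $P\to P\oplus P'$ and the projection back respect the second families of operators. By (G) again, multiplication by $s^2$ on $M^\mu$ factors through $N_0$.

Exchange the roles of $s$ and $1-s$, and of the two families of operators. We obtain an indecomposable summand $N_1$ of $M^\mu$ through which multiplication by $(1-s)^2$ on $M^\mu$ factors. Thus $X=M^\mu$ and $N=N_0\oplus N_1$ are isomorphic to summands of each other. Since $X\cong X^\omega$ and $N$ is a summand of $X$, Eilenberg's swindle gives $X\cong X\oplus N$. Since $X\cong X\oplus X$ is a summand of $N$, also $N\cong X\oplus N$. Therefore $M^I\cong N_0\oplus N_1$.
\end{proof}

\section{Independence}\label{sec:independence}

We no longer assume Hypothesis~\ref{hyp}. It remains to exhibit a model for each answer to Zimmermann-Huisgen's problem. The positive answer follows from a routine use of elementary embeddings; see \cite[\S22]{Kanamori} for the facts on supercompact cardinals used below.

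\begin{prop}\label{prop:reflection}
Let $\kappa$ be supercompact, and let $M$ be an $R$-module with $|R|,|M|<\kappa$. Then every indecomposable summand of a power of $M$ has cardinality less than $\kappa$.
\end{prop}

\begin{proof}
We may assume that $R,M\in V_\kappa$. Let $N$ be an indecomposable summand of $M^I$, where $I$ is a cardinal. Choose $\lambda\ge|M^I|+\kappa$ and an elementary embedding $j\colon V\to V'$ with critical point $\kappa$, such that $j(\kappa)>\lambda$ and $V'$ is closed under $\lambda$-sequences. Then $j$ fixes $R$ and $M$. Its restriction $M^I\to j(M^I)$ is an $R$-homomorphism belonging to $V'$, and has there the left inverse $x\mapsto(x(j(i)))_{i\in I}$. So, in $V'$, the nonzero module $N$ is isomorphic to a summand of the indecomposable module $j(N)$. It follows that $|j(N)|\le\lambda<j(\kappa)$ in $V'$. By elementarity, $|N|<\kappa$.
\end{proof}

For the negative answer we use the following theorem of Apter and Cummings, which builds on \cite{AS}. A regular cardinal $\nu\le\lambda$ is called \emph{safe} for $\lambda$ if no cardinal in $(\nu,\lambda]$ is $\lambda^+$-supercompact.

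\begin{prop}[\cite{AC}]\label{prop:AC}
If ZFC is consistent with a supercompact cardinal, then it is consistent with the conjunction of the following statements: there is a supercompact cardinal; GCH holds; and for every singular cardinal $\lambda$ there are clubs $C_\gamma\subseteq\gamma$ of order type less than $\lambda$, indexed by the $\gamma<\lambda^+$ whose cofinality is safe for $\lambda$, any two of which agree below each common limit point.
\end{prop}

\begin{thm}\label{thm:independence}
If ZFC is consistent with a supercompact cardinal, then the following statement is independent of ZFC: over every ring, a module all of whose direct powers are direct sums of indecomposable modules is $\Sigma$-pure-injective.
\end{thm}

\begin{proof}
Take a model from Proposition~\ref{prop:AC}, with a supercompact cardinal $\kappa$. If there is an inaccessible cardinal above $\kappa$, let $\iota$ be the least one and pass to $V_\iota$. There $\kappa$ is still supercompact, and (H1)--(H3) hold. For each remaining $\lambda>\kappa$, the interval $(\kappa,\lambda]$ contains no inaccessible cardinal, so all regular cardinals in $[\kappa,\lambda]$ are safe for $\lambda$. This gives (H4). The statement fails in this model by Theorem~\ref{thm:main}.

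On the other hand, the statement holds in $V_\kappa$ whenever $\kappa$ is supercompact. Indeed, let $R,M\in V_\kappa$ satisfy its hypothesis in $V_\kappa$. The existence of a power of $M$ with no indecomposable decomposition is a $\Sigma_2$ assertion, since it can be verified in a rank initial segment. As $V_\kappa\prec_{\Sigma_2}V$, the hypothesis also holds in $V$. By Proposition~\ref{prop:reflection} and characterization (a) in the introduction, $M$ has the descending chain condition on pp-definable subgroups. It has this property in $V_\kappa$ as well.
\end{proof}

\begin{rem}
The ring in Theorem~\ref{thm:main} has strongly compact cardinality. We do not obtain a counterexample over a countable ring, and we do not determine the exact consistency strength of a negative answer.
\end{rem}

\appendix
\section{Almost disjoint sequences}

We record the two combinatorial facts used in Section~\ref{sec:singular}. Both are standard, and we include proofs of the precise forms needed.

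\begin{lem}\label{lem:branches}
Let $A_0,A_1,\dots$ be pairwise disjoint infinite sets of nondecreasing cardinalities, and suppose that $\lambda=\sup_n|A_n|$ has cofinality $\omega$. There is a set $\mathcal B\subseteq\prod_nA_n$ with $|\mathcal B|>\lambda$ such that, for each countable set $C$, at most $2^{\aleph_0}$ members of $\mathcal B$ have infinitely many terms in $C$.
\end{lem}

\begin{proof}
Choose injections $c_n\colon A_0\times\dots\times A_n\to A_n$. Let $\mathcal B$ consist of the sequences $(c_n(a_0,\dots,a_n))_n$ for $a\in\prod_nA_n$. By K\"onig's theorem, $|\mathcal B|>\lambda$. A member of $\mathcal B$ is determined by any infinite set of its terms, and $C$ has at most $2^{\aleph_0}$ subsets.
\end{proof}

\begin{lem}\label{lem:scale}
Let $\lambda>\kappa$ be the supremum of a strictly increasing sequence of infinite regular cardinals $(\lambda_n)_{n<\omega}$. There is a family of $\lambda^+$ functions in $\prod_n\lambda_n$, any two of which differ at almost all $n$, with the following property. If $\kappa\le\tau<\lambda$ and $D\subseteq\omega\times\lambda$ has cardinality at most $\tau$, then at most $\tau$ members $g$ satisfy $(n,g(n))\in D$ for almost all $n$.
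\end{lem}

\begin{proof}
Take a partial square $(C_\gamma)$ as in (H4). For $\beta<\lambda^+$, put $Z_\beta=C_\gamma\cap\beta$ if $\beta$ is a limit point of some $C_\gamma$ with $\gamma>\beta$, and put $Z_\beta=\emptyset$ otherwise. This does not depend on $\gamma$. Choose $g_\beta\in\prod_n\lambda_n$ recursively so that:
\begin{itemize}
\item for each $\xi<\beta$, we have $g_\xi(n)<g_\beta(n)$ for almost all $n$;
\item if $\xi\in Z_\beta$ and $|Z_\beta|<\lambda_n$, then $g_\xi(n)<g_\beta(n)$.
\end{itemize}
This is possible because the $\lambda_n$ are regular and $\beta$ is the union of an increasing sequence of sets whose $n$th term has cardinality less than $\lambda_n$.

Suppose that $D$ and $\tau$ violate the conclusion, as witnessed by the $g_\xi$ with $\xi$ in a set $E$ of order type $\tau^+$. Then $\gamma=\sup E<\lambda^+$ has cofinality $\tau^+>\kappa$. Choose increasing limit points $\beta_\zeta$ of $C_\gamma$ and ordinals $\xi_\zeta\in E$, for $\zeta<\tau^+$, with $\beta_\zeta<\xi_\zeta<\beta_{\zeta+1}$. For each $\zeta$ there is $n$ such that
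\[ |C_\gamma|<\lambda_n,\qquad g_{\beta_\zeta}(n)<g_{\xi_\zeta}(n)<g_{\beta_{\zeta+1}}(n),\qquad (n,g_{\xi_\zeta}(n))\in D. \]
One $n$ works for $\tau^+$ values of $\zeta$. For this $n$, the ordinals $g_{\beta_\zeta}(n)$ increase strictly with $\zeta$. We therefore obtain $\tau^+$ distinct elements of $D$, a contradiction.
\end{proof}

\end{document}
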